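# Incompressible limit of the Euler equations with non-decaying data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the isentropic Euler equations in two and three dimensions at small Mach number, for smooth bounded data with no decay, periodicity or other structure at infinity. The data are well-prepared and of any size, and an ill-prepared acoustic part of finite energy may be added. We prove that the classical solution exists on any compact interval on which the Leray-projected incompressible solution is smooth, and converges to that solution. The far-field condition on the pressure is therefore selected by the limit. In dimension three the problem lies at the forbidden endpoint of the Strichartz estimates. We resolve it by showing that sound travelling through the flow cannot concentrate near space-time hyperplanes, and that this improves the Strichartz bound by a power of the Mach number. We also prove that in dimension three the convergence need not be strong, even for exactly incompressible data, and that ill-prepared non-decaying data have no uniform lifespan.

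## 1 Introduction

An isentropic gas with density $\rho$ and velocity $v$ at Mach number $\epsilon$ obeys
$$
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad \rho(\partial_tv+v\cdot\nabla v)+\frac{1}{\epsilon^{2}}\nabla\frac{\rho^\gamma}{\gamma}=0, \tag{1.1}
$$
where $x\in\mathbb R^d$ and $\gamma\ge1$. As $\epsilon\to0$, one expects $\rho\to1$ and $v\to u$, where
$$
\partial_tu+\operatorname{div}(u\otimes u)+\nabla p=0,\qquad \operatorname{div}u=0. \tag{1.2}
$$

In Sobolev spaces this limit is well understood. Klainerman and Majda [16, 17] obtained a lifespan independent of $\epsilon$. They also proved strong convergence for *well-prepared* data, that is, $\rho_0=1+O(\epsilon^2)$ and $v_0=u_0+O(\epsilon)$ with $\operatorname{div}u_0=0$. *Ill-prepared* data were treated by Ukai [26] and Asano [3] in the whole space, and by Schochet [23] on the torus. Strichartz estimates for the acoustic part were brought into the subject by Desjardins and Grenier [8]. We use them in frequency-localized form, as in Danchin [7] and, for the Euler–Poisson equations, Xu and Zhang [27]. Closest to our setting are Dutrifoy and Hmidi [10], who allow planar data whose Sobolev norms grow as $\epsilon\to0$, and Feireisl, Nečasová and Sun [11], who work on expanding domains. In all these papers the limit flow decays at infinity or has a fixed period.

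Each of the two systems also has a Cauchy theory without decay. For (1.1) it is Kato's theory in the uniformly local spaces $H^s_{ul}$ [14, 19], normed by $\sup_{x}\|\cdot\|_{H^s(B(x,1))}$. For (1.2), bounded solutions are not unique, since $u=f(t)$, $p=-f'(t)\cdot x$ is a solution for every $f$. Uniqueness is restored by requiring
$$
\nabla p=\sum_{j\in\mathbb Z}\dot\Delta_j\nabla(-\Delta)^{-1}\operatorname{div}\operatorname{div}(u\otimes u), \tag{1.3}
$$
where $\dot\Delta_j$ are the dyadic blocks. The series converges in $L^\infty$ if $u\in W^{2,\infty}$. We call a solution of (1.2)–(1.3) a *projected solution*. For data with bounded derivatives of all orders, a projected solution with the same regularity exists locally in time [20, 4], and globally if $d=2$ [24, 2]. See [1] for the theory in $H^s_{ul}$, and Cobb [6] for far-field conditions equivalent to (1.3).

To our knowledge, it has not been known whether these two theories are connected by the incompressible limit, or even whether the lifespan of (1.1) stays bounded below. We answer both questions for well-prepared data when $d=2,3$.

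### 1.1 Symmetrization

Put $\kappa=(\gamma-1)/2$ and $q=(\rho^\kappa-1)/(\epsilon\kappa)$, with $q=\epsilon^{-1}\log\rho$ if $\gamma=1$. Away from vacuum, (1.1) is equivalent to
$$
\partial_tU+\epsilon^{-1}LU+B(U,U)=0,\qquad U=(q,v), \tag{1.4}
$$
where
$$
LU=(\operatorname{div}v,\nabla q),\qquad B(U,U')=(v\cdot\nabla q'+\kappa q\operatorname{div}v',\ v\cdot\nabla v'+\kappa q\nabla q').
$$
Thus $B(U,U')=\sum_jA_j(U)\partial_jU'$ with $A_j(U)$ symmetric and linear in $U$. A *classical solution* is a $C^2$ solution, bounded together with its first derivatives, with $\inf\rho>0$.

On a fixed time interval, the solution at a point depends on the data in a ball of radius about $1/\epsilon$. Sound of amplitude $\epsilon$ is in general present everywhere, even if $\rho_0=1$ and $v_0=u_0$, and its $L^2$ norm on that ball is of order $\epsilon^{1-d/2}$. Strichartz estimates convert this into a time-integrated Lipschitz bound of order $\epsilon^{1/4}$ when $d=2$. When $d=3$ they give only $|\log\epsilon|^{1/2}$, because the endpoint estimate fails [15], and the energy method does not close.

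The same amount of energy, placed in a plate of size $1\times\epsilon^{-1/2}\times\epsilon^{-1/2}$, would form a beam of amplitude one which does not disperse in a time of order one. We must show that scattering by the flow $u$ does not create such beams. To this end we propagate a time-averaged weighted estimate adapted to arbitrary space-time hyperplanes. We then insert it into the $TT^*$ argument, using the fact that two light cones meet inside a hyperplane.

### 1.2 Main results

**Theorem 1.1.** *Let $d\in\{2,3\}$ and $T,M>0$. Let $u$ be a projected solution on $[0,T]$ with $\|u\|_{L^\infty(0,T;W^{16,\infty})}\le M$. Consider data*
$$
U^\epsilon(0)=(0,u(0))+\epsilon W^\epsilon+Z^\epsilon,\qquad \|W^\epsilon\|_{H^{13}_{ul}}+\|Z^\epsilon\|_{H^{13}}\le M, \tag{1.5}
$$
*where the velocity component of $Z^\epsilon$ is curl-free. There are $\epsilon_0,C>0$, depending only on $\gamma,T,M$, such that for $\epsilon\le\epsilon_0$ the problem (1.4)–(1.5) has a unique classical solution on $[0,T]$. For all $t\in[0,T]$ and $x\in\mathbb R^d$,*
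$$
|\rho^\epsilon-1|\le C\epsilon^{1/2},\qquad |\operatorname{curl}(v^\epsilon-u)|+\Big|\int_0^t(v^\epsilon-u)\,dt'\Big|\le C\epsilon^{1/50}, \tag{1.6}
$$
$$
\epsilon^d\int_{B(x,1/\epsilon)}|v^\epsilon-u|^2(t,y)\,dy\le C\epsilon^2,\qquad \int_0^T|v^\epsilon-u|^2(t',x)\,dt'\le C. \tag{1.7}
$$
*In particular, $v^\epsilon\rightharpoonup u$ in $L^2_{loc}([0,T]\times\mathbb R^d)$. If $d=2$, then also*
$$
\sup_{x}\|U^\epsilon-(0,u)\|_{L^4(0,T;W^{1,\infty}(B(x,1/\epsilon)))}\le C\epsilon^{1/50}. \tag{1.8}
$$

*Remark 1.1.* Nothing is imposed on $U^\epsilon$ at infinity except boundedness, so (1.3) is an outcome of the limit. If $d=2$ and $u(0)$ has bounded derivatives of all orders, the lifespan tends to infinity and the limit is Serfati's solution.

*Remark 1.2.* The theorem covers quasi-periodic and almost periodic flows. For periodic flows, its constants do not depend on the period.

In dimension three, weak convergence cannot be replaced by strong convergence, in contrast with [16, 17].

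**Theorem 1.2.** *Let $d=3$, and take the data*
$$
\rho_0=1,\qquad v_0=u_0=\eta\,\operatorname{curl}\big(\cos|x|\,(\sin x_3,\cos x_3,0)\big).
$$
*For small fixed $\eta>0$, Theorem 1.1 applies with $T=1$, and*
$$
\limsup_{\epsilon\to0}\big\|\operatorname{div}v^\epsilon(t,0)-\tfrac23\eta^2t\cos(2t/\epsilon)\big\|_{L^2(0,1)}\le C\eta^3 \tag{1.9}
$$
*with $C$ independent of $\eta$. Moreover, $\liminf_{\epsilon\to0}\|v^\epsilon-u\|_{L^2((0,1)\times B(0,1))}>0$.*

Some preparation of the non-decaying part of the data is also necessary.

**Theorem 1.3.** *Let $d=3$, $T>0$ and $0\neq f\in C_c^\infty((0,1))$. For all small $\epsilon$, the system (1.4) with data $q_0=f(|x|-T/\epsilon)$, $v_0=0$ has no classical solution on $[0,T]$.*

*Remark 1.3.* For $\epsilon\le T$ these data are bounded in every $H^s_{ul}$, uniformly in $\epsilon$ and $T$. Hence the uniform existence theorem of Klainerman and Majda is false in $H^s_{ul}(\mathbb R^3)$. We do not treat non-decaying sound of amplitude between $\epsilon$ and $1$, or of amplitude one when $d=2$. The regularity indices and the exponent $1/50$ have not been optimized.

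Section 2 collects the linear tools. Section 3 reduces the problem to one of finite energy. Section 4 proves the uniform *a priori* estimate, and Section 5 proves the three theorems.

## 2 Preliminary

In Sections 2–4, constants depend only on $\gamma,T,M$, and $\epsilon$ is small. We set
$$
\Lambda=\log(1/\epsilon),\qquad E=\epsilon^{1-d/2}.
$$
We write $f\lesssim g$ for $f\le Cg$, and $f\lessapprox g$ for $f\le Ce^{C\sqrt\Lambda}g$. The factor $e^{C\sqrt\Lambda}$ absorbs powers of $\Lambda$ and is $O(\epsilon^{-a})$ for every $a>0$. Mixed norms such as $L^1H^m$ are taken over an interval $[0,T']\subset[0,T]$.

Fix a smooth radial $\theta$ with values in $[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\dot\Delta_j=\theta(2^{-j}D)-\theta(2^{1-j}D)$. Let $\mathcal Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathcal P=I-\mathcal Q$. The solenoidal and acoustic parts of $Z=(r,b)$ are
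$$
Z^{so}=\Pi_0Z=(0,\mathcal Pb),\qquad Z^{ac}=(r,\mathcal Qb)=\Pi_+Z+\Pi_-Z,
$$
where $\Pi_\pm$ has symbol $\frac12(1,\pm\xi/|\xi|)\otimes(1,\pm\xi/|\xi|)$. Then
$$
S(t):=e^{-tL/\epsilon}=\Pi_0+\sum_\pm e^{\mp it|D|/\epsilon}\Pi_\pm .
$$
Finally, set
$$
\mathcal N_m(Z)=\|Z(0)\|_{H^m}+\|\partial_tZ+\epsilon^{-1}LZ\|_{L^1H^m},
$$
so that $\|Z\|_{L^\infty H^m}\le\mathcal N_m(Z)$.

**Lemma 2.1 (Strichartz estimates).** *Let $0<\mu\le1$. If $d=2$, then*
$$
\|Z^{ac}\|_{L^4L^\infty}\lesssim\epsilon^{1/4}\mathcal N_1(Z),\qquad \|\theta(D/\mu)Z^{ac}\|_{L^6L^6}\lesssim\epsilon^{1/6}\mu^{1/2}\mathcal N_0(Z). \tag{2.1}
$$
*If $d=3$, then*
$$
\|Z^{ac}\|_{L^3L^6}\lesssim\epsilon^{1/3}\mathcal N_1(Z),\qquad \|\theta(D/\mu)Z^{ac}\|_{L^3L^6}\lesssim\epsilon^{1/3}\mu^{2/3}\mathcal N_0(Z), \tag{2.2}
$$
$$
\|Z^{ac}\|_{L^2L^\infty}\lesssim(\epsilon\Lambda)^{1/2}\mathcal N_2(Z),\qquad \sup_x\|Z^{ac}(\cdot,x)\|_{L^2_t}\lesssim\epsilon^{1/2}\mathcal N_0(\nabla Z). \tag{2.3}
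$$

*Proof.* By Duhamel's formula and Minkowski's inequality, it suffices to consider free waves. The classical estimates [12, 4] give
$$
\|e^{\pm it|D|/\epsilon}\dot\Delta_jf\|_{L^mL^n}\lesssim\epsilon^{1/m}2^{j(d/2-d/n-1/m)}\|\dot\Delta_jf\|_{L^2} \tag{2.4}
$$
for $m>2$ and $\frac2m+\frac{d-1}n=\frac{d-1}2$. For $(d,m,n)=(3,2,\infty)$, apply $TT^*$ and Young's inequality to the decay rate $(1+|\tau|)^{-1}$ at unit frequency. This gives (2.4) on $[0,T]$ with the extra factor $\log^{1/2}(2+2^jT/\epsilon)$. Summing in $j$ proves all the bounds but the last.

For the last one, Plancherel's theorem in $\tau$ and the Cauchy–Schwarz inequality on the sphere give
$$
\int_{\mathbb R}|e^{i\tau|D|}f(x)|^2d\tau\lesssim\int_0^\infty s^4\Big(\int_{\mathbb S^2}|\hat f(s\omega)|\,d\omega\Big)^2ds\lesssim\|\nabla f\|_{L^2}^2.\qquad\square
$$

The acoustic velocity is a time derivative of a small function, up to a small error.

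**Lemma 2.2.** *For $Z=(r,b)$ one can write $\mathcal Qb=\partial_tg+h$, with $g\in L^\infty H^2$ and*
$$
\|g\|_{L^\infty W^{1,6}}+\|h\|_{L^1W^{1,6}}\lesssim\epsilon^{1/10}E^{-1}\mathcal N_2(Z).
$$

*Proof.* Let $\mu=\epsilon^{2/5}$, $\mathcal T=\nabla\Delta^{-1}(1-\theta(D/\mu))$ and $F=\partial_tr+\epsilon^{-1}\operatorname{div}b$. Take
$$
g=-\epsilon\mathcal Tr,\qquad h=\epsilon\mathcal TF+\theta(D/\mu)\mathcal Qb .
$$
The operator $\epsilon\mathcal T$ has norm at most $\epsilon^{3/5}$ on $H^2\subset W^{1,6}$. By (2.1) and (2.2), the last term is $O(\epsilon^{11/30}\mathcal N_2)$ if $d=2$ and $O(\epsilon^{3/5}\mathcal N_2)$ if $d=3$. $\square$

For a unit vector $n$ and $c\in\mathbb R$, the weights $|n\cdot x-c|^{\pm1/2}$ belong to Muckenhoupt's class $A_2$, uniformly in $n,c$. Hence the maximal operator and the Riesz transforms (the Hilbert transform, on the line) are uniformly bounded on the corresponding $L^2$ spaces [25, Chapter V].

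The next inequality goes back to Hirschman [13]; see also [22, 9]. We include the short proof.

**Lemma 2.3.** *For disjoint intervals $I_k\subset\mathbb R$ and $f\in L^2(\mathbb R)$,*
$$
\sum_k\int|1_{I_k}(D)f|^2|y|^{-1/2}dy\le C\int|f|^2|y|^{-1/2}dy,
$$
*with an absolute constant $C$.*

*Proof.* By duality, it suffices to show that $\|\sum_k1_{I_k}(D)g_k\|^2\lesssim\sum_k\|g_k\|^2$ in $L^2(|y|^{1/2})$. By Plancherel's theorem,
$$
\int|g|^2|y|^{1/2}dy=c\iint\frac{|\hat g(\xi)-\hat g(\xi')|^2}{|\xi-\xi'|^{3/2}}\,d\xi\,d\xi'.
$$
For given $\xi,\xi'$, at most two of the differences $(1_{I_k}\hat g_k)(\xi)-(1_{I_k}\hat g_k)(\xi')$ are nonzero. Hence $\|\sum_k1_{I_k}(D)g_k\|^2\le2\sum_k\|1_{I_k}(D)g_k\|^2$. Each $1_{I_k}(D)$ is a combination of the identity and modulated Hilbert transforms, so these operators are uniformly bounded. $\square$

## 3 Local existence

The pressure $p$ need not be bounded, so we remove its wavelengths longer than $1/\epsilon$. Define
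$$
\mathcal K_\epsilon F=\sum_j(1-\theta(D/\epsilon))\dot\Delta_j(-\Delta)^{-1}\operatorname{div}\operatorname{div}F,\qquad p_\epsilon=\mathcal K_\epsilon(u\otimes u),\qquad \bar U=(\epsilon p_\epsilon,u).
$$
Then $\partial_t\bar U+\epsilon^{-1}L\bar U+B(\bar U,\bar U)=-G$, where
$$
G=\big(-\epsilon(\partial_tp_\epsilon+u\cdot\nabla p_\epsilon),\ \nabla p-\nabla p_\epsilon-\kappa\epsilon^2p_\epsilon\nabla p_\epsilon\big). \tag{3.1}
$$
Fix $x_0\in\mathbb R^d$ and put
$$
\chi(x)=\theta\Big(\frac{\epsilon(x-x_0)}{2T+1}\Big),\qquad V_0=\epsilon\chi\big(W^\epsilon-(p_\epsilon(0),0)\big),\qquad \mathcal AZ=B(\bar U,Z)+B(Z,\bar U).
$$
We study the localized problem
$$
\partial_tV+\epsilon^{-1}LV+\mathcal AV+B(V,V)=\chi G,\qquad V(0)=V_0+Z^\epsilon. \tag{3.2}
$$
Where $\chi=1$, the function $\bar U+V$ solves (1.4)–(1.5). All estimates below are uniform in $x_0$.

**Lemma 3.1.** *We have*
$$
\|\bar U\|_{L^\infty W^{14,\infty}}\lesssim1,\qquad \|V_0\|_{H^{13}}+\|\chi G\|_{L^\infty H^{13}}\lesssim E,\qquad |V_0|+|\chi G|\lesssim\epsilon\Lambda\chi. \tag{3.3}
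$$
*In particular, $V_0$ and $\chi G(t)$ are $O(\epsilon^{1/2}\Lambda)$ in $L^6$.*

*Proof.* The $j$th term of $\mathcal K_\epsilon$ vanishes if $2^{j+1}\le\epsilon$. Otherwise it is the convolution with $2^{jd}k_j(2^jx)$, where the $k_j$ form a bounded set of Schwartz functions. Bernstein's inequalities and summation in $j$ give
$$
\|\mathcal K_\epsilon F\|_{L^\infty}\lesssim\Lambda\|F\|_{W^{1,\infty}},\qquad \|\nabla\mathcal K_\epsilon F\|_{W^{m,\infty}}\lesssim\|F\|_{W^{m+2,\infty}}.
$$
The second bound also holds for the full sum in (1.3), so $\partial_tu$ is bounded in $W^{14,\infty}$. Only the terms with $2^j\lesssim\epsilon$ contribute to $\nabla p-\nabla p_\epsilon$. Hence
$$
\|\nabla^m(\nabla p-\nabla p_\epsilon)\|_{L^\infty}\lesssim\epsilon^{m+1}\|u\|_{L^\infty}^2. \tag{3.4}
$$

The kernel of $\mathcal K_\epsilon$ is $O(\epsilon^{-1}|x|^{-d-1})$ for $|x|\ge1/\epsilon$. Split $F$ into its parts within and beyond distance $1/\epsilon$ from $\operatorname{supp}\chi$. Using Plancherel's theorem for the first part and the kernel bound for the second, we get
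$$
\|\mathcal K_\epsilon F\|_{L^2(\operatorname{supp}\chi)}\lesssim\epsilon^{-d/2}\|F\|_{L^\infty},
$$
with no logarithm. Apply these bounds to $u\otimes u$ and $\partial_t(u\otimes u)$. Since $\operatorname{supp}\chi$ is covered by $O(\epsilon^{-d})$ unit balls, (3.3) follows. $\square$

The symmetry of the $A_j$ and the usual commutator estimates [19] give, for $1\le m\le13$,
$$
\begin{aligned}
&|\langle\mathcal AZ,Z\rangle_{H^m}|\lesssim\|Z\|_{H^m}^2,&&\|\mathcal AZ\|_{H^{m-1}}\lesssim\|Z\|_{H^m},\\
&|\langle B(Z,Z),Z\rangle_{H^m}|\lesssim\|\nabla Z\|_{L^\infty}\|Z\|_{H^m}^2,\quad&&\|B(Z,Z)\|_{H^{m-1}}\lesssim\|Z\|_{W^{1,\infty}}\|Z\|_{H^m}.
\end{aligned} \tag{3.5}
$$
The constants in the first line are proportional to $\|\bar U\|_{W^{14,\infty}}$. The theory of symmetric hyperbolic systems [14, 19] yields the following.

**Proposition 3.2.** *For each $\epsilon$, problem (3.2) has a unique local solution which is continuous with values in $H^{13}$. It can be continued within $[0,T]$ as long as its $H^{13}$ norm stays bounded.*

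## 4 A uniform *a priori* estimate

**Proposition 4.1.** *For small $\epsilon$, the solution of (3.2) exists on $[0,T]$ and satisfies*
$$
\|V\|_{L^\infty H^4}+\mathcal N_3(V)\lesssim E,\qquad \|V^{so}\|_{L^\infty W^{1,\infty}}\lesssim\epsilon^{1/50}. \tag{4.1}
$$
*If $d=3$, then in addition*
$$
\|B(V,V)\|_{L^1H^3}\lesssim\Lambda^{-2}E. \tag{4.2}
$$

The proof uses four lemmas, of which only the first is needed when $d=2$. Put
$$
K=\Lambda^{1/4},\qquad J=\theta(D/K),\qquad \Omega_{ij}=\partial_ju_i-\partial_iu_j .
$$
For a curl-free field $a$,
$$
u\cdot\nabla a+a\cdot\nabla u=\Omega a+\nabla(u\cdot a). \tag{4.3}
$$
So sound acts on the solenoidal part through $\mathcal P(\Omega a)$. We remove this term by integrating by parts in time, as in [23, 5].

**Lemma 4.2.** *Let $J'$ be $I$ or $J$. Let $z\in C([0,T'];H^3)$ be divergence-free and solve*
$$
\partial_tz+\mathcal P(\beta\cdot\nabla z)+\mathcal PJ'(\Omega J'\mathcal Qb)=H,
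$$
*where $b$ is the velocity component of some $Z$ with $\mathcal N_2(Z)\lessapprox E$. Suppose that, for some $\alpha\ge0$,*
$$
\|z(0)\|_{L^6}\lesssim\epsilon^{1/10},\qquad \|H(t)\|_{L^6}\lesssim\alpha(t)\|z(t)\|_{L^6}+\epsilon^{1/10},\qquad \|\alpha\|_{L^1}+\|\beta\|_{L^1W^{1,\infty}}\lesssim\sqrt\Lambda .
$$
*Then $\|z\|_{L^\infty L^6}\lessapprox\epsilon^{1/10}$.*

*Proof.* Take $g,h$ from Lemma 2.2, and set $k=\mathcal PJ'(\Omega J'g)$ and $\tilde z=z+k$. Then $\|k\|_{L^\infty W^{1,6}}\lessapprox\epsilon^{1/10}$, and
$$
\partial_t\tilde z+\beta\cdot\nabla\tilde z=\mathcal Q(\beta\cdot\nabla\tilde z)+H+\mathcal P(\beta\cdot\nabla k)+\mathcal PJ'(\partial_t\Omega\,J'g-\Omega J'h).
$$
Since $\operatorname{div}\tilde z=0$, we have $\mathcal Q(\beta\cdot\nabla\tilde z)=\mathcal Q(\tilde z\cdot\nabla\beta-\tilde z\operatorname{div}\beta)$. The $L^6$ transport estimate therefore gives
$$
\frac d{dt}\|\tilde z\|_{L^6}\lesssim(1+\alpha+\|\beta\|_{W^{1,\infty}})(\|\tilde z\|_{L^6}+\|g\|_{W^{1,6}})+\|h\|_{L^6}+\epsilon^{1/10}.
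$$
Gronwall's inequality completes the proof. $\square$

In the next three lemmas $d=3$. The first is a weighted estimate with no loss in $\epsilon$, which is what allows it to be iterated in Duhamel's formula.

**Lemma 4.3 (Weighted estimate).** *Let $w_t(x)=|n\cdot x-ct-c_0|^{-1/2}$, where $|n|=1$ and $c,c_0\in\mathbb R$. For $f\in L^2$ and $0\le t_0\le T$,*
$$
\int_{t_0}^T\|S(t-t_0)f\|_{L^2(w_t)}^2dt\lesssim\|f\|^2_{L^2(w_{t_0})},
$$
*uniformly in $\epsilon,n,c,c_0$.*

*Proof.* We may take $t_0=0$, $n=e_1$ and $c_0=0$. The projectors $\Pi_0,\Pi_\pm$ are bounded on $L^2(w_0)$, so it suffices to treat $e^{it\phi(D)}$ with $\phi=0$ or $\phi=\pm|\xi|/\epsilon$. Translate $x_1$ by $ct$, use Plancherel's theorem in $(x_2,x_3)$, and rescale time. The claim reduces to
$$
\int_0^{2\pi}\!\!\int_{\mathbb R}|e^{it\Phi(D)}f|^2|y|^{-1/2}dy\,dt\le C\int_{\mathbb R}|f|^2|y|^{-1/2}dy \tag{4.4}
$$
for an arbitrary convex or concave function $\Phi$ on $\mathbb R$, with an absolute constant.

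The line is the union of at most two intervals on which $\Phi$ is monotone. Let $I$ be one of them. For $k\in\mathbb Z$ and $0<s<1$ put
$$
I_k=I\cap\{k\le\Phi<k+1\},\qquad I_{k,s}=I_k\cap\{\Phi>k+s\}.
$$
For fixed $s$, each of these two families consists of disjoint intervals. Moreover,
$$
e^{it\Phi}1_I=\sum_ke^{itk}1_{I_k}+it\int_0^1e^{its}\sum_ke^{itk}1_{I_{k,s}}\,ds .
$$
Now (4.4) follows from Minkowski's inequality in $s$, the orthogonality of the functions $e^{itk}$ on $[0,2\pi]$, and Lemma 2.3. $\square$

A *slab of width $\ell$* is a space-time set $\{|n\cdot x-ct-c_0|\le\ell\}$ with $|n|=1$. In the next lemma, (2.4) and Hölder's inequality alone would give $R^{1/6}$. For a different refinement of the Strichartz inequality, in terms of frequency sectors, see [21].

**Lemma 4.4 (Refined Strichartz estimate).** *Let $R\ge1$. Let $\varphi$ solve $\partial_\tau\varphi\pm i|D|\varphi=f$ on $[0,R]\times\mathbb R^3$, with spatial spectrum in $\{\frac12\le|\xi|\le2\}$. Suppose that $\|\varphi(0)\|_{L^2}+\|f\|_{L^1L^2}\le1$, and that the measure $\nu=R^{-1}|\varphi|^2dx\,d\tau$ satisfies*
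$$
\nu(\Sigma)\le(\ell/R)^{1/2}\quad\text{for every slab $\Sigma$ of any width $\ell>0$.} \tag{4.5}
$$
*Then $\|\varphi\|_{L^3([0,R]\times\mathbb R^3)}\lesssim R^{1/6-1/108}$.*

*Proof.* The total mass of $\nu$ is at most one. By (2.4), $\|\varphi\|_{L^4L^4}\lesssim1$.

Let $\psi\in C_c^\infty(\mathbb R^3\setminus\{0\})$ be real, radial and equal to one on the spectrum of $\varphi$. Put $g=|\varphi|\varphi$. Pairing Duhamel's formula with $g$ gives
$$
\|\varphi\|_{L^3}^6\le\sup_{0\le\sigma\le R}\Big\|\int_\sigma^Re^{\pm i\tau|D|}\psi(D)g(\tau)\,d\tau\Big\|_{L^2}^2 .
$$
Expand the square as a double integral in $\tau,\tau'$. The region $|\tau-\tau'|\le R_0$ contributes at most $CR_0\|g\|_{L^2L^2}^2\lesssim R_0$.

In the remaining region we use the kernel of $e^{i\tau|D|}\psi^2(D)$, which is
$$
c\int_0^\infty e^{i\tau s}\psi^2(s)\,\frac{s\sin(s|x|)}{|x|}\,ds=O\Big((1+|\tau|)^{-1}\big(1+\big||x|-|\tau|\big|\big)^{-1}\Big).
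$$
Write $\zeta=(\tau,x)$. For $1\le\delta\le R$, let $\mathcal C$ be the set of pairs $(\zeta,\zeta')$ with $\big||x-x'|-|\tau-\tau'|\big|\le\delta$. Since $|g|\,dx\,d\tau=R\,d\nu$, we obtain
$$
\|\varphi\|_{L^3}^6\lesssim R_0+R^2R_0^{-1}\big(\nu\otimes\nu(\mathcal C)+\delta^{-1}\big). \tag{4.6}
$$

By the Cauchy–Schwarz inequality,
$$
\big(\nu\otimes\nu(\mathcal C)\big)^2\le\iint\nu\{\zeta:(\zeta,\zeta')\in\mathcal C,\ (\zeta,\zeta'')\in\mathcal C\}\,d\nu(\zeta')\,d\nu(\zeta'').
$$
If $(\zeta,\zeta')\in\mathcal C$, then $\big||x-x'|^2-(\tau-\tau')^2\big|\le3R\delta$. Subtracting the same relation for $\zeta''$ cancels the terms quadratic in $\zeta$:
$$
|2x\cdot(x''-x')-2\tau(\tau''-\tau')+c(\zeta',\zeta'')|\le6R\delta .
$$
If $|x'-x''|\ge(R\delta)^{1/2}$, this confines $\zeta$ to a slab of width $3(R\delta)^{1/2}$. Otherwise $\zeta''$ lies in a slab of width $(R\delta)^{1/2}$ determined by $\zeta'$. By (4.5), each case contributes $O((\delta/R)^{1/4})$. Hence
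$$
\nu\otimes\nu(\mathcal C)\lesssim(\delta/R)^{1/8}.
$$
With $\delta=R^{1/9}$ and $R_0=R^{17/18}$, (4.6) becomes $\|\varphi\|^6_{L^3}\lesssim R^{17/18}$. $\square$

The operator $\mathcal A$ loses a derivative in the weighted norm, so we truncate it at the slowly growing frequency $K$. For $d=3$, let $X$ be the solution on $[0,T]$ of the linear problem
$$
\partial_tX+\epsilon^{-1}LX+J\mathcal AJX=J(\chi G),\qquad X(0)=JV_0. \tag{4.7}
$$
Its spectrum lies in $|\xi|\le2K$.

**Lemma 4.5.** *We have*
$$
\|X\|_{L^\infty H^{13}}\lesssim E,\qquad \|X^{so}\|_{L^\infty W^{1,\infty}}\lessapprox\epsilon^{1/10},\qquad \|X\|_{L^2W^{1,\infty}}\lesssim\sqrt\Lambda, \tag{4.8}
$$
$$
\|X\|_{L^3W^{5,6}}\lesssim\epsilon^{-1/6},\qquad \|X\|_{L^3W^{5,3}}\lessapprox\epsilon^{-1/3+1/108}. \tag{4.9}
$$

*Proof. Step 1: energy and solenoidal part.* Since $J$ is self-adjoint, (3.3) and (3.5) give $\|X\|_{L^\infty H^{13}}+\mathcal N_{12}(X)\lesssim E$.

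Write $X=(r,b)$ and $z=\mathcal Pb$, and let $G_v$ be the velocity component of $G$. The velocity component of $\mathcal A(r,b)$ is
$$
u\cdot\nabla b+b\cdot\nabla u+\kappa\epsilon\nabla(p_\epsilon r). \tag{4.10}
$$
Hence, by (4.3),
$$
\partial_tz+\mathcal PJ(\Omega J\mathcal Qb)=\mathcal PJ\big(\chi G_v-u\cdot\nabla Jz-Jz\cdot\nabla u\big).
$$
Lemma 4.2 with $\beta=0$ and $\alpha=K$ gives $\|z\|_{L^\infty L^6}\lessapprox\epsilon^{1/10}$. By Bernstein's inequality, the same bound holds in $W^{5,6}\subset W^{1,\infty}$. With (2.2) and (2.3), this proves all the claims except the last.

Interpolating between $L^2$ and $L^6$ also gives $\|z\|_{L^\infty L^3}\lessapprox\epsilon^{-1/5}$. Derivatives of $X$ cost only powers of $K$, so it remains to bound $X^{ac}$ in $L^3L^3$.

*Step 2: energy in slabs.* Fix a weight as in Lemma 4.3. Put $m(t)=\|X(t)\|_{L^2(w_t)}$, which is finite because $X(t)\in H^1$, and $I(t)=\int_0^tm$. The maximal inequality shows that $J$ and $J\mathcal AJ$ have norms $O(1)$ and $O(K)$ on $L^2(w_t)$. By (3.3) and $\int\chi^2w_t\,dx\lesssim\epsilon^{-5/2}$,
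$$
\|V_0\|_{L^2(w_0)}^2+\|\chi G(t)\|_{L^2(w_t)}^2\lesssim\Lambda^2\epsilon^{-1/2}=:a_0 .
$$
Duhamel's formula, Minkowski's inequality and Lemma 4.3 now give
$$
\int_0^tm^2\le C_1\big(a_0+K^2I(t)^2\big).
$$
On the other hand,
$$
I(t)^2=2\int_0^tmI\le\frac1{2C_1K^2}\int_0^tm^2+2C_1K^2\int_0^tI^2 .
$$
Together these yield $I(t)^2\le a_0K^{-2}+4C_1K^2\int_0^tI^2$. Since $K^2=\sqrt\Lambda$, Gronwall's inequality gives
$$
\int_0^Tm^2\lessapprox\epsilon^{-1/2}=\epsilon^{1/2}E^2.
$$

The same bound holds for $X_j=\dot\Delta_j\Pi_\pm X$, uniformly in $j$. On the slab of width $\ell$ associated with the weight, $w_t\ge\ell^{-1/2}$. So there is $\Gamma\lessapprox E$ such that, for every $j$ and every slab $\Sigma$ of width $\ell$,
$$
\mathcal N_0(X_j)\le\Gamma,\qquad \iint_{\Sigma\cap\{0\le t\le T\}}|X_j|^2\,dx\,dt\le\Gamma^2T(\epsilon\ell/T)^{1/2}.
$$

*Step 3: the $L^3$ bound.* Let $\lambda=2^j\ge\epsilon/T$. The function
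$$
\varphi(\tau,y)=\Gamma^{-1}\lambda^{-3/2}X_j(\epsilon\tau/\lambda,y/\lambda)
$$
satisfies the hypotheses of Lemma 4.4 with $R=\lambda T/\epsilon$. Scaling back,
$$
\|X_j\|_{L^3L^3}=\Gamma\lambda^{1/6}\epsilon^{1/3}\|\varphi\|_{L^3}\lesssim\Gamma\lambda^{1/3-1/108}\epsilon^{1/6+1/108}.
$$
We sum this over $\lambda\lesssim K$. By Bernstein's inequality, the frequencies $\lambda<\epsilon/T$ contribute $O(\epsilon^{1/2}E)$. Since $E=\epsilon^{-1/2}$, the last bound in (4.9) follows. $\square$

*Proof of Proposition 4.1.* Put $X=0$ if $d=2$, and let $Y=V-X$. Suppose that $V$ exists on $[0,T']$ and that
$$
\|Y\|_{L^1(0,T';W^{1,\infty})}\le1. \tag{4.11}
$$
We show that the left side is in fact $o(1)$ as $\epsilon\to0$, uniformly in $T'$.

*Step 1: high norms.* By (4.8) and (4.11), $\|V\|_{L^1W^{1,\infty}}\lesssim\sqrt\Lambda$. Hence (3.3) and (3.5) give
$$
\|V\|_{L^\infty H^{13}}+\mathcal N_{12}(V)\lessapprox E. \tag{4.12}
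$$
If $d=2$, then $V=Y$, and (4.12) holds with $\lesssim$ in place of $\lessapprox$.

*Step 2: solenoidal part.* Write $V=(r,b)$ and $z=\mathcal Pb$. Since $b-z$ is curl-free,
$$
b\cdot\nabla b=b\cdot\nabla z+\sum_jz_j\nabla b_j+\nabla\big(\tfrac12|b|^2-b\cdot z\big).
$$
With (4.3) and (4.10), this gives
$$
\partial_tz+\mathcal P\big((u+b)\cdot\nabla z\big)+\mathcal P(\Omega\mathcal Qb)=\mathcal P\Big(\chi G_v-z\cdot\nabla u-\sum_jz_j\nabla b_j\Big).
$$
Lemma 4.2, with $\alpha=1+\|\nabla b\|_{L^\infty}$, yields $\|z\|_{L^\infty L^6}\lessapprox\epsilon^{1/10}$. Split $z$ at frequency $N=\epsilon^{-1/20}$ and use (4.12) for the high frequencies. We find
$$
\begin{aligned}
\|z\|_{L^\infty W^{1,\infty}}&\lessapprox N^{3/2}\epsilon^{1/10}+N^{-21/2}\epsilon^{-1/2}=2\epsilon^{1/40},\\
\|z\|_{L^\infty W^{5,6}}&\lessapprox N^{5}\epsilon^{1/10}+N^{-7}\epsilon^{-1/2}=2\epsilon^{-3/20}.
\end{aligned} \tag{4.13}
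$$
If $d=2$, (2.1) gives $\|V^{ac}\|_{L^4W^{1,\infty}}\lesssim\epsilon^{1/4}$, so (4.11) has been improved.

*Step 3: the remainder when $d=3$.* Subtracting (4.7) from (3.2), we get
$$
\partial_tY+\epsilon^{-1}LY+\mathcal AY+B(Y,Y)=\mathcal E-B(X,V)-B(Y,X),
$$
where $Y(0)=(I-J)V_0+Z^\epsilon$ and
$$
\mathcal E=(I-J)(\chi G-\mathcal AX)-J\mathcal A(I-J)X .
$$
By (3.3), (3.5) and (4.8),
$$
\|Y(0)\|_{H^4}+\|\mathcal E\|_{L^1H^4}\lesssim K^{-8}E+1\lesssim\Lambda^{-2}E .
$$
By (2.2), (4.12) and (4.13), $\|V\|_{L^3W^{5,6}}\lessapprox\epsilon^{-1/6}$. By (4.9), the same holds for $Y$. Hölder's inequality and the refined bound in (4.9) then give
$$
\|B(X,V)+B(Y,X)\|_{L^1H^4}\lesssim\|X\|_{L^3W^{5,3}}\|(V,Y)\|_{L^3W^{5,6}}\lessapprox\epsilon^{1/108}E. \tag{4.14}
$$
The gain of a power of $\epsilon$ absorbs the factor $e^{C\sqrt\Lambda}$, so this is $O(\Lambda^{-2}E)$.

The $H^4$ energy estimate for $Y$ involves only the Lipschitz norm of $Y$, which is controlled by (4.11). Therefore
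$$
\|Y\|_{L^\infty H^4}+\|B(Y,Y)\|_{L^1H^3}+\mathcal N_3(Y)\lesssim\Lambda^{-2}E. \tag{4.15}
$$
By (2.3), $\|Y^{ac}\|_{L^2W^{1,\infty}}\lesssim\Lambda^{-3/2}$. By (4.8) and (4.13), $\|Y^{so}\|_{L^\infty W^{1,\infty}}\lessapprox\epsilon^{1/40}$. Thus (4.11) has been improved in this case too.

By continuity in $T'$, (4.12) and Proposition 3.2, the solution exists on $[0,T]$ and all the above bounds hold there. For $d=2$, (4.1) follows from Steps 1 and 2. For $d=3$, we have
$$
B(V,V)=B(Y,Y)+B(X,V)+B(Y,X),
$$
so (4.14) and (4.15) give (4.2). Then (4.8), (4.13) and (4.15) give (4.1). $\square$

## 5 Incompressible limit

### 5.1 Convergence

*Proof of Theorem 1.1.* Let $V^{x_0}$ be the solution of (3.2) with centre $x_0$, and put $U^{x_0}=\bar U+V^{x_0}$. This is a $C^2$ solution of (1.4)–(1.5) on $[0,T]\times B(x_0,(2T+1)/\epsilon)$. By (4.1), $\|U^{x_0}\|_{L^\infty W^{1,\infty}}\lesssim\epsilon^{-1/2}$. Hence its density is $1+O(\epsilon^{1/2})$, and its characteristic speeds are at most $2/\epsilon$.

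Suppose that $x\in B(x_0,1/\epsilon)\cap B(x_1,1/\epsilon)$. Then $U^{x_0}$ and $U^{x_1}$ solve the same Cauchy problem in the backward cone of speed $2/\epsilon$ with vertex $(t,x)$. Local uniqueness for symmetric hyperbolic systems shows that they agree at $(t,x)$. Setting $U^\epsilon=U^{x_0}$ on $B(x_0,1/\epsilon)$ therefore defines a classical solution on $[0,T]\times\mathbb R^d$. It is unique for the same reason.

On $B(x_0,1/\epsilon)$ we have $v^\epsilon-u=b$, where $V^{x_0}=(r,b)$. Now $\operatorname{curl}b=\operatorname{curl}\mathcal Pb$, and by Lemma 2.2,
$$
\int_0^tb\,dt'=g(t)-g(0)+\int_0^t(\mathcal Pb+h)\,dt'.
$$
Since $W^{1,6}\subset L^\infty$, (4.1) gives (1.6). The first bound in (1.7) follows from $\epsilon^dE^2=\epsilon^2$. For $d=3$, the second follows from (2.3) and (4.1). For $d=2$, (2.1), (4.1) and $\|\epsilon p_\epsilon\|_{W^{1,\infty}}\lesssim\epsilon\Lambda$ give (1.8), which implies the second bound in (1.7).

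Finally, $v^\epsilon-u$ is bounded in $L^2_{loc}$ and its time primitive tends to zero. Hence it tends weakly to zero. $\square$

### 5.2 Focusing in dimension three

Write $s=|x|$ and $\omega=x/s$, and let $\langle F\rangle(s)$ be the mean of $F$ over the sphere of radius $s$.

*Proof of Theorem 1.2.* The field $u_0/\eta$ has bounded derivatives of all orders. If $\tilde u$ is the local projected solution with these data, then $u(t)=\eta\tilde u(\eta t)$. So for small $\eta$, $u$ exists on $[0,1]$, with
$$
\|u\|_{W^{16,\infty}}\lesssim\eta,\qquad \|\partial_tu\|_{W^{14,\infty}}\lesssim\eta^2 .
$$
In this proof constants are independent of $\eta$ and $\epsilon$. Take $T=1$ and $x_0=0$, and write $V=(r,b)$, so that $V(0)=(-\epsilon\chi p_\epsilon(0),0)$.

*Step 1: comparison with the free wave.* Write $\chi G=G_1+G_2$, where $G_1=(0,\chi(\nabla p-\nabla p_\epsilon))$. The proof of Lemma 3.1 gives
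$$
\|V(0)\|_{H^3}+\|G_1\|_{H^3}\lesssim\eta^2E,\qquad \|\nabla^2G_1\|_{L^2}\lesssim\epsilon^2E,\qquad \|G_2\|_{H^3}\lesssim\eta^3E .
$$
By (4.2) and the energy estimate, $\|V\|_{L^\infty H^3}\lesssim(\eta^2+\Lambda^{-2})E$. Since $\mathcal A:H^3\to H^2$ has norm $O(\eta)$,
$$
\|\nabla^2(\chi G-\mathcal AV-B(V,V))\|_{L^1L^2}\lesssim(\eta^3+\Lambda^{-2})E .
$$
Let $b_0(t)$ be the velocity component of $S(t)V(0)$. The last bound in (2.3) yields
$$
\|\operatorname{div}(b-b_0)(\cdot,0)\|_{L^2(0,1)}\lesssim\eta^3+\Lambda^{-2}. \tag{5.1}
$$

*Step 2: the free wave.* In the variable $\tau=t/\epsilon$, $\operatorname{div}b_0$ solves the wave equation with data $(0,\epsilon\Delta(\chi p_\epsilon(0)))$. Put $F=u_0\otimes u_0$. Kirchhoff's formula and (3.4) give
$$
\operatorname{div}b_0(t,0)=-t\,\langle\operatorname{div}\operatorname{div}F\rangle(t/\epsilon)+O(\epsilon^2).
$$
For any vector field $H$, the divergence theorem gives $\langle\operatorname{div}H\rangle=(\partial_s+2/s)\langle\omega\cdot H\rangle$. Taking $H=F\omega$, we find
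$$
\langle\omega\cdot\operatorname{div}F\rangle=\partial_s\langle\omega\cdot F\omega\rangle+s^{-1}\langle3\,\omega\cdot F\omega-\operatorname{tr}F\rangle .
$$
Taking next $H=\operatorname{div}F$, we find
$$
\langle\operatorname{div}\operatorname{div}F\rangle=\partial_s^2\langle(u_0\cdot\omega)^2\rangle+O(1/s).
$$
This is derived for $s\ge1$, and is trivial for $s\le1$.

The field $(\sin x_3,\cos x_3,0)$ equals its own curl, and $\nabla\cos|x|$ is parallel to $\omega$. Hence
$$
u_0\cdot\omega=\eta\cos s\,(\omega_1\sin x_3+\omega_2\cos x_3).
$$
Averaging first over rotations about the $x_3$-axis gives $\langle(u_0\cdot\omega)^2\rangle=\frac13\eta^2\cos^2s$. Therefore
$$
\operatorname{div}b_0(t,0)=\tfrac23\eta^2t\cos(2t/\epsilon)+O(\epsilon).
$$
Near the origin $b=v^\epsilon-u$, so (5.1) proves (1.9).

*Step 3: failure of strong convergence.* For small $\eta$, and then small $\epsilon$, (1.9) gives $\|\operatorname{div}b(\cdot,0)\|_{L^2(0,1)}\ge c\eta^2$. By (2.3) and (4.1),
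$$
\sup_x\|\nabla\operatorname{div}b(\cdot,x)\|_{L^2(0,1)}\lesssim1.
$$
Choose $0\le\psi\in C_c^\infty(B(0,1))$ with integral one, supported close enough to the origin in terms of $\eta$. Then
$$
\Big\|\int\nabla\psi\cdot(v^\epsilon-u)\,dx\Big\|_{L^2(0,1)}=\Big\|\int\psi\operatorname{div}b\,dx\Big\|_{L^2(0,1)}\ge\frac c2\eta^2 .
$$
Since $\psi$ does not depend on $\epsilon$, this proves the last assertion. $\square$

*Proof of Theorem 1.3.* We use Lax's method of characteristics [18]. Choose $s_0$ with $\alpha_0=f'(s_0)>0$. Put $k=(1+\kappa)/2$, and define $t_1<T$ by
$$
\log\frac{T}{T-t_1}=\frac5{kT\alpha_0}.
$$
Suppose that a classical solution exists on $[0,t_1]$. By uniqueness it is radial, and it vanishes for $\epsilon s\le T-t$. We work in the complementary region, where $y:=\epsilon s\ge T-t_1$. Constants may now depend on $f,T,\gamma$.

Let $v$ denote the radial velocity, and put
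$$
c=1+\epsilon\kappa q,\qquad w_\pm=q\pm v,\qquad D_\pm=\partial_t+(v\pm c/\epsilon)\partial_s .
$$
Then (1.4) reads
$$
D_\pm w_\pm=\mathcal S:=-c\,(w_+-w_-)/y .
$$
Every backward characteristic reaches either $t=0$ or the region where the solution vanishes. So $m(t)=\|w_+(t)\|_{L^\infty}+\|w_-(t)\|_{L^\infty}$ satisfies
$$
m(t)\le m(0)+C\int_0^t(1+\epsilon m)m\,dt'.
$$
For small $\epsilon$, it follows that $m\le C$ on $[0,t_1]$.

Follow the incoming characteristic that starts at $s=T/\epsilon+s_0$. On it, $y=T-t+O(\epsilon)$. Regard $\mathcal S$ as a function of $(w_-,w_+,y)$. With $\alpha=\partial_sw_-$ and $\beta=\partial_sw_+$,
$$
D_-\alpha=k\alpha^2+\Big(\frac1y+O(\epsilon)\Big)\alpha-\frac{1-\kappa}2\alpha\beta+\frac{\partial\mathcal S}{\partial w_+}\beta+O(\epsilon). \tag{5.2}
$$

We eliminate $\beta$ through the identity $\beta=\epsilon(\mathcal S-D_-w_+)/(2c)$. Let $\phi(w_-,w_+,y)$ be bounded together with its first derivatives on the relevant range, and let $\Phi=\int_0^{w_+}\phi/(2c)\,dw_+'$. Since $D_-w_-$ and $D_-y$ are bounded,
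$$
\phi\beta=-\epsilon D_-\Phi+O(\epsilon).
$$
Let $\Phi_1$ correspond to $\phi=(1-\kappa)/2$, and $\Phi_2$ to $\phi=e^{-\epsilon\Phi_1}\partial\mathcal S/\partial w_+$. By (5.2), the quantity $A=(T-t)(e^{-\epsilon\Phi_1}\alpha+\epsilon\Phi_2)$ satisfies
$$
D_-A=\frac{k+O(\epsilon)}{T-t}A^2+O(\epsilon)(1+|A|),\qquad A(0)=T\alpha_0+O(\epsilon).
$$
For small $\epsilon$, $A$ stays above $T\alpha_0/2$, and $D_-A\ge kA^2/(2(T-t))$. Integrating, we obtain
$$
0<\frac1{A(t_1)}\le\frac2{T\alpha_0}-\frac k2\log\frac T{T-t_1}<0,
$$
which is a contradiction. $\square$
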